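\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Statistical physics on a product of trees, without sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Hutchcroft's theorem that percolation on a product of regular trees of degrees at least three has a non-uniqueness phase and satisfies the triangle condition. The only inputs are the Harris inequality and the survival of supercritical Galton--Watson processes. In particular, we use neither the sharpness of the phase transition nor the BK inequality. The argument also gives the bubble condition for the Ising model, and improves the bounds on both diagrams.
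\end{abstract}

\section{Introduction}

In \cite{Htrees}, Tom Hutchcroft showed that Bernoulli bond percolation on a product of regular trees has $p_c<p_u$ and satisfies the \emph{triangle condition} of Aizenman and Newman \cite{AN}, from which several mean-field critical exponents follow \cite{AN,BA}. The triangle condition for two trees is due to Kozma \cite{Kozma}. Both conclusions are also known for graphs with a nonunimodular transitive group of automorphisms \cite{Hnonuni}, and a recent preprint \cite{OpenAI} treats all nonamenable quasi-transitive graphs.

To our knowledge, the simplest existing proof for products of trees is that of \cite{Htrees}. It starts from the theorem that the phase transition is \emph{sharp} \cite{AB,DCT}, on which Kozma's proof also depends, and applies Fekete's lemma to bound the critical two-point function. It then passes to a susceptibility tilted by a modular function, which is controlled through three lemmas and the BK inequality. In this note we replace sharpness and Fekete's lemma by a direct construction of a branching process, and replace the tilted susceptibility by one elementary lemma about matrices.

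Throughout, $G=(V,E)$ is the Cartesian product $T_1\times\cdots\times T_N$, where $T_i$ is the regular tree of degree $k_i=q_i+1\geq3$. We write $d_i$ for the distance in $T_i$, $d$ for the distance in $G$, and $0$ for a fixed vertex. Let $\tau_p(x,y)$ be the probability of an open path from $x$ to $y$ when edges are open independently with probability $p$. Let $p_c$ be the infimum of the $p$ at which an infinite cluster exists almost surely, and $p_u$ the infimum of those at which there is exactly one. Set
\[
K(x,y)=\prod_{i=1}^N q_i^{-d_i(x_i,y_i)},\qquad
C=\prod_{i=1}^N\frac{q_i}{(\sqrt{q_i}-1)^2}>1,\qquad
\lambda=2\sum_{i=1}^N\sqrt{q_i}.
\]

\begin{thm}[Non-uniqueness]\label{thm:pcpu}
We have $p_u-p_c\geq(1-p_c)/(\lambda C)>0$.
\end{thm}

\begin{thm}[Triangle condition]\label{thm:triangle}
We have
\[
\nabla_{p_c}:=\sum_{x,y\in V}\tau_{p_c}(0,x)\tau_{p_c}(x,y)\tau_{p_c}(y,0)\leq C^2.
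\]
\end{thm}

The gap in Theorem \ref{thm:pcpu} is the one found in \cite{Htrees}, while the bound given there for $\nabla_{p_c}$ is $C^3$. As in that paper, both theorems are deduced from a pointwise estimate.

\begin{thm}\label{thm:estimate}
For all $x,y\in V$ we have $\tau_{p_c}(x,y)\leq K(x,y)$.
\end{thm}

\begin{remark}
Sharpness on $G$ is now a consequence of the argument. If $p=p_c^\gamma$ with $\gamma>1$, then $\tau_p\leq\tau_{p_c}^\gamma$ by \cite[Theorem 2.38]{Grimmett}, so that $\sum_x\tau_p(0,x)\leq\sum_xK(0,x)^\gamma<\infty$.
\end{remark}

\begin{remark}
The techniques have precedents. Peres, Pete and Scolnicov \cite{PPS} used an embedded Galton--Watson process to bound the probabilities of \emph{downward} connections at criticality on certain nonunimodular graphs. The idea that confining paths to a subtree or a slab does not alter an exponential decay rate appears in work of Lalley and Sellke \cite{LS} and of Schonmann \cite{Schonmann}. Concatenating copies of one connection along a geodesic comes from \cite{Htrees}. Here these ideas are combined to treat unrestricted connections in every direction of the product. Our inequality \eqref{eq:sprinkle} is a one-step form of the sprinkling expansion in \cite{Htrees} and \cite[Section 2]{Hhyp}, proved by conditioning on a cluster in the manner of Hammersley \cite{Hammersley}. Finally, Lemma \ref{lem:matrix} is the classical way to bound a Green function by a superharmonic function \cite{Woess}, and $\sqrt K$ plays the part that the square root of the modular function plays in \cite{Htrees}.
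\end{remark}

\subsection{The Ising model}

Let $\langle\cdot\rangle_\beta$ be the free Gibbs state of the ferromagnetic Ising model on $G$ at inverse temperature $\beta$ and zero field, and let $\beta_c$ be the threshold for positive spontaneous magnetization. Our branching process also works for this model, where it removes the appeal made in \cite{Htrees} to the sharpness theorem of Aizenman, Barsky and Fern\'andez \cite{ABF}.

\begin{thm}[Bubble condition]\label{thm:Ising}
For all $x,y\in V$ we have $\langle\sigma_x\sigma_y\rangle_{\beta_c}\leq K(x,y)$, and
\[
\sum_{x\in V}\langle\sigma_0\sigma_x\rangle_{\beta_c}^2\leq C.
\]
\end{thm}

The bubble is bounded by $C^2$ in \cite{Htrees}, where the consequences for critical exponents are listed. That paper also contains a separate result on Schramm's random walk lemma, which we do not revisit.

\section{Proof}

We use two standard facts. The \textbf{Harris inequality} says that increasing events are positively correlated \cite[Section 2.2]{Grimmett}. The second fact is that a Galton--Watson process with mean offspring greater than one survives with positive probability.

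The idea behind Theorem \ref{thm:estimate} is that a connection from $x$ to $y$ can be continued away from $0$ in $1/K(x,y)$ ways. If its probability exceeded $K(x,y)$, then repeating it would produce a supercritical branching process. To obtain independence, we confine long runs of repetitions to disjoint blocks, at a cost that does not depend on the length of the run.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Fix $x\neq y$, and put $n_i=d_i(x_i,y_i)$, $n=\sum_in_i$ and $b=\prod_iq_i^{n_i}=1/K(x,y)$. Fix $0<p<p_c$ and an integer $r\geq n$, and let $a$ be the probability that $x$ is joined to $y$ by an open path inside the ball of radius $r$ around $x$. It is enough to prove that
\begin{equation}\label{eq:goal}
ab\leq1.
\end{equation}
Indeed, $a$ is a polynomial in $p$, so we may let $p\uparrow p_c$ and then $r\to\infty$.

\medskip\noindent\emph{The branching process.}
Call $z$ a \textbf{descendant} of $u$ if, for every $i$, the geodesic from $0_i$ to $z_i$ contains $u_i$. Let
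\[
L_t=\{u\in V: d_i(0_i,u_i)=tn_i\text{ for every }i\}.
\]
Fix $m\geq2r$. For $j\geq1$ and $u\in L_{jm}$, let the \textbf{block} $B_u$ be the subgraph induced by the descendants of $u$ within distance $mn$ of $u$. It contains exactly $b^m$ vertices of $L_{(j+1)m}$. Those that are joined to $u$ by an open path in $B_u$ are the \textbf{offspring} of $u$.

Distinct blocks share no edge. For the same $j$ they are vertex-disjoint, since a vertex descends from at most one element of $L_{jm}$. For different $j$ they meet in at most one sphere around $0$, and no edge of $G$ lies within such a sphere. Moreover, all blocks look alike, together with their roots and potential offspring. The successive generations of offspring of a vertex of $L_m$ therefore form a Galton--Watson process. Survival would give an infinite cluster, so the mean number of offspring is at most $1$.

\medskip\noindent\emph{The mean number of offspring.}
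Let $u\in L_{jm}$ and $v\in B_u\cap L_{(j+1)m}$. Let $u=u^0,u^1,\ldots,u^m=v$, where $u^t$ is the element of $L_{jm+t}$ from which $v$ descends. Each pair $(u^t,u^{t+1})$ is the image of $(x,y)$ under an automorphism of $G$.

For $r\leq t<m-r$, the ball of radius $r$ around $u^t$ lies in $B_u$. To see this, take $z$ in the ball. Then $d(u,z)\leq tn+r\leq mn$. Also $z$ descends from $u$, because in each coordinate either $n_i=0$ and $u_i=0_i$, or $u^t_i$ lies $tn_i\geq r$ generations below $u_i$. For these $t$, then, $u^t$ is joined to $u^{t+1}$ in $B_u$ with probability at least $a$. For the other $2r$ values of $t$ the probability is at least $p^n$, since any geodesic from $u^t$ to $u^{t+1}$ lies in $B_u$. By the Harris inequality, $v$ is an offspring of $u$ with probability at least $p^{2rn}a^m$. Summing over $v$ gives
\begin{equation}\label{eq:mean}
p^{2rn}(ab)^m\leq1,
\end{equation}
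and \eqref{eq:goal} follows on letting $m\to\infty$.
\end{proof}

From now on we regard $K$ as a matrix indexed by $V$. Let $A$ be the adjacency matrix of $G$, and let $F(x,y)=\sqrt{K(x,y)}$, so that $K\leq F$. Inequalities between matrices are entrywise. All entries are non-negative, so products are well defined and associative.

\begin{lemma}\label{lem:matrix}
$AF\leq\lambda F$ and $KF\leq CF$.
\end{lemma}

\begin{proof}
Both $K$ and $F$ are tensor products over the $N$ trees, and $A$ is a sum of $N$ matrices acting on one coordinate each. The constants thus add in the first inequality and multiply in the second, and we may assume that $G$ is a single tree of degree $q+1$.

Given two distinct vertices, each has one neighbour closer to the other and $q$ neighbours further away. Off the diagonal we therefore have $AF=2\sqrt q\,F$ and $KA=(q+1)K$. The diagonal entries of $AF$ and $KA$ are $(q+1)/\sqrt q\leq2\sqrt q$ and $(q+1)/q\geq1$ respectively. Hence
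\[
AF\leq2\sqrt q\,F\qquad\text{and}\qquad(q+1)K\leq KA+qI.
\]
Multiplying the second inequality on the right by $F$ and applying the first gives
\[
(q+1)KF\leq2\sqrt q\,KF+qF.
\]
Since $(KF)(x,z)\leq q^{d(x,z)/2}\sum_yq^{-3d(x,y)/2}<\infty$, we may rearrange to get $(\sqrt q-1)^2KF\leq qF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangle}]
By Theorem \ref{thm:estimate} and Lemma \ref{lem:matrix}, $\nabla_{p_c}\leq(KKF)(0,0)\leq C^2F(0,0)=C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pcpu}]
Theorem \ref{thm:estimate}, applied to two neighbours, gives $p_c\leq1/2$. Let $0\leq\eta<1/(\lambda C)$ and $p=p_c+(1-p_c)\eta$. We realize $p$-percolation as the union of independent percolations $\omega$ and $\omega'$ with parameters $p_c$ and $\eta$. Fix a vertex $z$ and a finite set $\Lambda\ni z$. Let $f(x)$ be the probability that $\omega\cup\omega'$ joins $x$ to $z$ inside $\Lambda$, so that $f=0$ outside $\Lambda$. We claim that
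\begin{equation}\label{eq:sprinkle}
f(x)\leq K(x,z)+\eta\sum_{u\in V}K(x,u)\sum_{v\sim u}f(v).
\end{equation}

For $x\in\Lambda$, let $S$ be the cluster of $x$ in the restriction of $\omega$ to $\Lambda$. By Theorem \ref{thm:estimate}, $S$ contains any given vertex $u$ with probability at most $K(x,u)$. If $z\notin S$, then a path in $\Lambda$ from $x$ to $z$ that is open in $\omega\cup\omega'$ leaves $S$ for the last time along some edge $uv$. This edge belongs to $\omega'$, and the rest of the path joins $v$ to $z$ in $\Lambda\setminus S$. Conditioning on $S$ reveals nothing about $\omega'$, or about edges with no endpoint in $S$. Given $S$, these two events are therefore independent, with probabilities $\eta$ and at most $f(v)$. A union bound over $u$ and $v$ proves \eqref{eq:sprinkle}.

Let $M=\max_{x\in\Lambda}f(x)/F(x,z)<\infty$. By \eqref{eq:sprinkle} and Lemma \ref{lem:matrix},
\[
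f(x)\leq F(x,z)+\eta M\,(KAF)(x,z)\leq(1+\eta\lambda CM)F(x,z).
\]
Thus $M\leq1+\eta\lambda CM$. Solving for $M$ and letting $\Lambda\uparrow V$, we obtain
\[
\tau_p(x,z)\leq\frac{F(x,z)}{1-\eta\lambda C},
\]
which tends to zero as $d(x,z)\to\infty$. If there were a unique infinite cluster at $p$, the Harris inequality would bound $\tau_p(x,z)$ from below by the square of the probability that $0$ lies in it, which is positive. So uniqueness fails for every $p$ with $p_c\leq p<p_c+(1-p_c)/(\lambda C)$.
\end{proof}

It remains to treat the Ising model. For a finite subgraph $H$ of $G$, let $\phi_H$ be the free random-cluster measure on $H$ with cluster weight $2$ and edge parameter $1-e^{-2\beta}$. We use the following basic properties, none of which involves sharpness; see \cite[Chapters 1--4]{GrimmettRC}, and \cite{Lyons} for the setting of general graphs.
\begin{enumerate}
\item[(i)] The connection probability $\phi_H(x\leftrightarrow y)$ is continuous in $\beta$, and increases to $\langle\sigma_x\sigma_y\rangle_\beta$ as $H\uparrow G$.
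\item[(ii)] Under $\phi_H$, increasing events are positively correlated, and each edge is open with probability at least $\tanh\beta$.
\item[(iii)] If $H'\subseteq H$, then under $\phi_H$, given the states of the edges not in $H'$, the configuration on $H'$ stochastically dominates $\phi_{H'}$.
\item[(iv)] As $H\uparrow G$, the measures $\phi_H$ converge weakly to a measure $\phi$, which has no infinite cluster when $\beta<\beta_c$. (It is dominated by the wired measure, whose percolation probability is the spontaneous magnetization.)
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:Ising}]
Let $0<\beta<\beta_c$ and keep the notation from the proof of Theorem \ref{thm:estimate}, now with $a=\phi_H(x\leftrightarrow y)$ for $H$ the ball of radius $r$ around $x$. Sample the blocks $B_u$ independently according to the measures $\phi_{B_u}$, and close all other edges. Applying (iii) to one block after another shows that this configuration is dominated by $\phi$, so by (iv) it has no infinite cluster. The offspring again form a Galton--Watson process, whose mean must be at most $1$.

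By (ii) and (iii), the lower bound on this mean holds as before with $\tanh\beta$ in place of $p$. We obtain \eqref{eq:mean} with the same substitution, and hence $a\leq K(x,y)$. By (i), letting $\beta\uparrow\beta_c$ and then $r\to\infty$ gives $\langle\sigma_x\sigma_y\rangle_{\beta_c}\leq K(x,y)$. Finally, $\sum_xK(0,x)^2\leq(KF)(0,0)\leq C$ by Lemma \ref{lem:matrix}.
\end{proof}

\end{document}
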